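\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal G}
\newcommand{\Op}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}

\title{A Dichotomy for Approximating and Sampling Quantum Circuits}
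\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Meng showed that exact amplitudes over a finite library of unitary
qubit gates are $\#\mathrm P$-hard unless the library is monomial,
product-preserving, or Clifford in a common diagonal frame. We prove that the
same three classes determine the complexity of approximation and of sampling.
Over every other library, approximating the modulus of an amplitude of a
size-$N$ circuit within a factor $2^{N^{1-\epsilon}}$ is $\#\mathrm P$-hard,
postselected circuits decide all of $\mathrm{PostBQP}=\PP$, and classical
sampling within the same factor collapses the polynomial hierarchy. The gate
entries may be arbitrary complex numbers, computable or not, and inverses are
not assumed. We show that a library lies outside the three classes exactly
when its postselected circuits can approximate the projector onto the triplet
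subspace of two qubits. We then construct fixed networks that square the error
of such approximations. The proof uses no Holant classification, so it also
gives a much shorter route to the exact dichotomy.
\end{abstract}

\section{Introduction}

A family of quantum circuits can be far from universal and still resist
classical simulation. This was shown for constant-depth circuits by Terhal and
DiVincenzo~\cite{TD04}, for commuting circuits by Bremner, Jozsa, and
Shepherd~\cite{BJS11}, and for linear optics by Aaronson and
Arkhipov~\cite{AA13}. The usual argument goes through postselection, whose
power Aaronson identified as $\mathrm{PostBQP}=\PP$~\cite{Aar05}. If a
restricted model reaches this power when conditioned on measurement outcomes,
then a classical sampler with small multiplicative error would collapse the
polynomial hierarchy.

Deciding which gate sets behave in this way has required separate gadgets for
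each family. Bouland, Man\v{c}inska, and Zhang classified the commuting
two-qubit Hamiltonians~\cite{BMZ16}. Bouland, Fitzsimons, and Koh classified
conjugated Clifford circuits and presented their theorem as a step towards
classifying all gate sets~\cite{BFK18}. Karamchedu, Fox, and Gottesman gave a
sufficient condition for hardness, which applies once suitable gadgets and
their inverses have been found, and used it for conjugated fragments of the
Clifford group~\cite{KFG25}. Burkat, Strelchuk, and Studzi\'nski treated the
exchange interaction~\cite{BSS26}.

Liu and Meng recently classified all finite qubit libraries for a different
task, the \emph{exact} evaluation of amplitudes~\cite{LM26}. They found three
tractable classes and proved $\#\mathrm P$-hardness everywhere else, using the
Boolean Holant dichotomy of~\cite{LMW26} (see also~\cite{GST26}). Their
reductions solve interpolation systems and need exact oracle answers. Exact
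hardness in general says nothing about approximation: the permanent of a
nonnegative matrix is $\#\mathrm P$-hard but has a randomized approximation
scheme~\cite{JSV04}. This leaves the following question.

\begin{center}
\itshape
Can a gate library be hard to evaluate exactly,\\
yet easy to approximate or to sample with multiplicative error?
\end{center}

We prove that it cannot, unless the polynomial hierarchy collapses. Every
library outside the three classes is universal under postselection. For
example, take the single two-qubit gate that applies a real rotation by
$\vartheta\notin(\pi/2)\mathbb Z$ to a target when a control is set. It lies
outside the three classes, so its circuits are hard to approximate and to
sample. This holds even when $\vartheta$ is not computable, and the reduction
is still an ordinary polynomial-time algorithm.

\subsection{The classification}

We use the circuit model of~\cite{LM26}. A library $\G$ is a fixed finite set
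of unitary gates on qubits. Gates can be placed on arbitrary ordered tuples of
distinct wires, and the input is any computational-basis string. The
\emph{size} $N$ of a circuit $C$ is its number of gates plus its number of
wires, and $U_C$ is its unitary. The three classes are as follows.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item \emph{Monomial.} Each gate has one nonzero entry per row and column.
\item \emph{Product-preserving.} Each gate is a tensor product of one-qubit
unitaries composed with a permutation of its wires. A gate not of this form
sends some product state to a nonproduct state
(\cite{Joh11}; see~\cite[Lemma~A.1]{LM26}) and is called \emph{entangling}.
\item \emph{Clifford in a common diagonal frame.} For one matrix
$D=\diag(1,z)$ with $|z|=1$, the matrix
$(D^\dagger)^{\otimes k}UD^{\otimes k}$ is Clifford, up to phase, for every
$k$-qubit gate $U\in\G$.
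\end{enumerate}

A number $r$ approximates $p\ge0$ \emph{within a factor} $K$ if
$p/K\le r\le Kp$. A randomized algorithm \emph{samples within a factor} $K$
if, given $C$ and $b$, it outputs each string $a$ with a probability that
approximates $|\bra aU_C\ket b|^2$ within this factor. A language $L$ belongs
to $\mathrm{Post}(\G)$ if a polynomial-time algorithm maps each instance to a
circuit over $\G$, a basis input, and prescribed outcomes for some wires, such
that these outcomes have positive probability and, conditioned on them, a
designated wire decides $L$ with probability at least $2/3$.

\begin{theorem}[Approximation and sampling dichotomy]\label{thm:main}
Let $\G$ be a finite library with arbitrary complex entries that satisfies
none of \textup{(i)--(iii)}, and fix $0<\epsilon<1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Approximating $|\bra aU_C\ket b|$ within a factor $2^{N^{1-\epsilon}}$
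is $\#\mathrm P$-hard under polynomial-time Turing reductions. So is
approximating it with additive error $2^{-N^\epsilon}$.
\item $\mathrm{PostBQP}=\PP\subseteq\mathrm{Post}(\G)$.
\item If a randomized polynomial-time algorithm samples within a factor
$2^{N^{1-\epsilon}}$, then $\mathrm{PH}=\Delta_3^p$.
\end{enumerate}
If instead $\G$ satisfies one of \textup{(i)--(iii)} and has algebraic entries,
then amplitudes can be computed exactly, and outputs can be sampled within a
factor $1+2^{-N}$, in polynomial time.
\end{theorem}

The last sentence is known and is included to complete the classification.
The new content is (a)--(c). For algebraic entries, (a) implies the hardness
half of~\cite[Theorem~1.1]{LM26}. Their version with symbolic outputs for
arbitrary entries then follows by their specialization
argument~\cite[Section~3.3]{LM26}.

Our statements concern the worst case, and we do not treat sampling with
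constant error in total variation distance. Testing whether an amplitude is
zero cannot be added to (a). A two-qubit unitary with algebraically independent
entries lies outside the three classes. Its amplitudes are polynomials in these
entries with nonnegative coefficients, and they vanish only when $a$ and $b$
differ on an idle wire.

\subsection{Structural consequences of the dichotomy}

Since the boundary is unchanged, the tests for failure of (i)--(iii)
in~\cite[Section~1.2]{LM26} now certify (a)--(c). In particular, these
conclusions hold for any single nonmonomial gate that conserves particle
number, and every hard library contains a hard sublibrary of at most three
gates. The next two corollaries are proved in Section~\ref{sec:proof}.

\begin{corollary}[Stability under miscalibration]\label{cor:stable}
If $\G$ satisfies none of \textup{(i)--(iii)}, then the reductions in
Theorem~\ref{thm:main} can be chosen to be correct, without any change, for
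all libraries of the same arities in a neighbourhood of $\G$.
\end{corollary}

Thus the gates need only be known to constant precision, provided that each
gate is the same in all its occurrences. The second corollary extends the
classification of~\cite{BMZ16} from commuting two-qubit Hamiltonians to all
Hamiltonians on a fixed number of qubits, with a single pulse duration.

\begin{corollary}[Arbitrary Hamiltonians]\label{cor:ham}
Let $H$ be a Hermitian operator on $k$ qubits. If $H$ is diagonal or is a sum
of one-qubit terms, then its pulses $e^{itH}$ all satisfy \textup{(i)} or all
satisfy \textup{(ii)}. Otherwise \textup{(a)--(c)} hold for the library
$\{e^{itH}\}$ for every sufficiently small $t\ne0$.
\end{corollary}

\subsection{Techniques}

We study the set of all tensors that postselected circuits over $\G$ can
approximate up to a scalar. Limits of gadgets and their Lie algebras were used
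in~\cite{BMZ16}, and subgroups of $\mathrm{SL}_2(\C)$ in~\cite{KFG25}. Two
obstacles arise for a general library. A nonunitary gadget has no evident
inverse, and being a limit of gadgets gives no bound on the cost of high
precision.

\paragraph{A target shared by all hard libraries.}
A hard library may be real or may conserve particle number, so it need not
approximate every gate. We aim for the singlet state and the triplet projector,
which respect all such symmetries. Freedman, Hastings, and Shokrian Zini showed
that exact postselected singlet and triplet projections give
$\mathrm{PostBQP}$~\cite{FHS21}. We show that both can always be approximated.
If there are only finitely many one-qubit gadgets, the angles between
realizable projectors are so restricted that the library is Clifford. If there
are infinitely many, we find a continuous group of invertible gadgets. The
inverses come from orthogonality. Contracting a state with an orthogonal state
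on all but one qubit leaves a traceless $2\times2$ matrix, and an invertible
traceless matrix is its own inverse up to a scalar. Liu and Meng use this
contraction to obtain their initial resource~\cite[Appendix~C]{LM26}. We also
borrow their gadget with two overlapping placements and their test on three
rays.

\paragraph{Self-correction.}
We give three fixed networks that take approximations of the singlet, its
adjoint, and the triplet projector, and return approximations with
quadratically smaller error. Cancelling first-order errors in this way is in
the spirit of the inverse-free Solovay--Kitaev theorems of~\cite{SCHL16,BG21}.
Those algorithms compute with the gate entries. Our networks are the same for
every library, which is why no arithmetic assumption is needed.

\subsection{Organization of the paper}
Section~\ref{sec:compile} derives postselected universality from approximate
singlets and triplet projectors. Section~\ref{sec:class} determines which
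libraries supply them and proves the results above. Appendix~\ref{app:basic}
collects elementary rules, and Appendix~\ref{app:stationary} constructs the
self-correcting networks. Appendices~\ref{app:finite} and~\ref{app:infinite}
treat the finite and infinite cases of the classification.

\section{From approximate projectors to postselected computation}
\label{sec:compile}

\subsection{Gadgets and the compilation theorem}

A \emph{gadget} is a circuit over $\G$ in which some inputs are set to basis
states and some outputs are projected onto basis states. We call both
operations \emph{pinning}. The remaining ports may be listed in any order, and
they define a linear map, the \emph{value} of the gadget. An acyclic network
of gadgets is again a gadget: give each pinned input a fresh wire, and leave a
wire idle after its output has been pinned. Wire permutations cost nothing.

A gadget \emph{implements} $T$ with error $\delta$ and weight $\lambda$ if its
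value is $c(T+E)$, where $|c|\ge\lambda>0$ and $\|E\|\le\delta$ in operator
norm. A tensor is \emph{available} if it is a limit of scalar multiples of
gadget values. We write $A^{(j)}$ for a one-qubit operator $A$ acting on qubit
$j$, and $S$ for the swap of two qubits. Our two resources are
\[
 s=\ket{01}-\ket{10},\qquad \Pi=(I+S)/2 .
\]
We encode a bit $x$ on two \emph{rails} as $\ket{\hat x}=\ket{x,1-x}$, and an
operator $V$ as $\hat V=\sum_{x,y}V_{yx}\ket{\hat y}\bra{\hat x}$.

\begin{theorem}[Uniform compilation]\label{thm:compile}
Suppose $s$ and $\Pi$ are available over $\G$. Given a circuit $V$ of size $n$
over the Hadamard and Toffoli gates and an integer $m$, one can construct in
time $\poly(n+m)$ a gadget over $\G$ that implements $\hat V$ with error
$2^{-m}$ and weight $2^{-\poly(n+m)}$. The same algorithm is correct for all
libraries in a neighbourhood of $\G$.
\end{theorem}

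\subsection{Reaching exponential precision}

Put $(T_1,T_2,T_3)=(s,s^\dagger,\Pi)$, and call these the \emph{cup}, the
\emph{cap}, and the \emph{projector}. A \emph{template} is an acyclic network
whose vertices carry these three labels. For a triple
$\eta=(\eta_1,\eta_2,\eta_3)$ of arbitrary tensors of the same shapes, let
$M(\eta)$ be the value of a template $M$ when every occurrence of $T_i$ is
replaced by $T_i+\eta_i$. Put $\|\eta\|=\max_i\|\eta_i\|$. The following
statement is proved in Appendix~\ref{app:stationary}.

\begin{proposition}[Self-correction]\label{prop:stationary}
There are templates $M_1,M_2,M_3$ and a constant $\kappa\ge2$ such that each
$M_i$ has at most $\kappa$ vertices and, whenever $\|\eta\|\le1/\kappa$,
\[
 M_i(\eta)=c_i(\eta)\bigl(T_i+E_i(\eta)\bigr),\qquad
 |c_i(\eta)|\ge1/\kappa,\qquad \|E_i(\eta)\|\le\kappa\|\eta\|^2 .
\]
\end{proposition}

Suppose $s$ and $\Pi$ are available. Then so is $s^\dagger$, by
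Lemma~\ref{lem:rules}. Fix three gadgets implementing the $T_i$ with error
smaller than $\delta_0=1/(2\kappa)$ and weight $\lambda_0\le1$. By continuity,
the same gadgets have these properties for all libraries near $\G$. They are
the only information about $\G$ that the algorithm uses.

Substitute the three gadgets into the three templates, and repeat. Scalar
factors pull out of a network, so the errors and weights after $\ell$ rounds
obey $\delta_{\ell+1}=\kappa\delta_\ell^2$ and
$\lambda_{\ell+1}=\lambda_\ell^\kappa/\kappa$. Hence
$\delta_\ell\le2^{-2^\ell}$, while the size and $\log(1/\lambda_\ell)$ are
$O(\kappa^\ell)$. Taking $\ell=\lceil\log_2m\rceil$, we implement each $T_i$
with error $2^{-m}$, size $\poly(m)$, and weight $2^{-\poly(m)}$.

\subsection{Simulating a circuit with the exact resources}

For a $2\times2$ matrix put $\adj A=(\Tr A)I-A$. Direct calculation gives
\begin{equation}\label{eq:singlet}
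 A^{(1)}s=(\adj A)^{(2)}s,\qquad s^\dagger A^{(1)}s=\Tr A,\qquad
 (s^\dagger\otimes I)(I\otimes A^{(1)}s)=-\adj A .
\end{equation}
Thus a cup placed before a two-qubit operator and a cap placed after it realize
either the partial trace $\Tr_2$ or, up to sign, the linear map
$\theta(B\otimes A)=B\otimes\adj A$. Both constructions are acyclic. Expanding
$S$ in Pauli matrices gives
\begin{equation}\label{eq:theta}
 \theta(S)=I-S,\qquad \theta(\Pi)=I-S/2,\qquad
 E+\theta(E)=(\Tr_2E)\otimes I .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:compile}]
We first build $\hat V$ exactly from cups, caps, projectors, and pins, ignoring
nonzero scalars. Pin the second qubit to $0$ at both ends of
$2\theta(\Pi)S=2S-I$. This gives $Z$. Pinning the second qubit of $I+S$ to $0$
or to $1$ gives $\diag(2,1)$ or $\diag(1,2)$. Next,
\[
 E_{=}=\Pi Z^{(1)}\Pi Z^{(1)}=\ket{00}\bra{00}+\ket{11}\bra{11},\qquad
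 E_{\ne}=\theta(E_=)=\ket{01}\bra{01}+\ket{10}\bra{10}.
\]
(A parity test of this kind appears in~\cite{FHS21}.) The state
$p=Z^{(1)}s=\ket{\hat0}+\ket{\hat1}$ creates an encoded variable that ranges
over both values, and $p^\dagger$ sums over a variable. Swapping the rails
negates a variable, and $Z$ on the first rail multiplies $\ket{\hat x}$ by
$(-1)^x$.

Apply $I+S$ to the last two qubits of $p\otimes\ket0$ and $\diag(2,1)$ to the
first. The result is $W=\ket{100}+\ket{010}+\ket{001}$. Exchanging the roles
of $0$ and $1$ gives $W'=\ket{011}+\ket{101}+\ket{110}$. Pair the $j$th qubit
of $W$ with the $j$th qubit of $W'$ and apply $E_{\ne}$ to each pair. This
produces the encoding of $W$. Now take three encoded variables $x,y,z$, join
their first rails to those of the encoded $W$ by $E_=$, and sum out the three
pairs of the encoded $W$. This imposes the constraint $x+y+z=1$. The equations
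\[
 z+u+(1-x)=1,\qquad z+v+(1-y)=1,\qquad u+v+r=1
\]
have exactly one Boolean solution $(u,v,r)$ if $z=x\wedge y$, and none
otherwise. We can therefore compute conjunctions, and hence any fixed Boolean
function, into a fresh variable.

For a Toffoli gate, compute the new target bit and sum out the old one. For a
Hadamard gate on $x$, create $y$, compute $z=x\wedge y$, multiply by $(-1)^z$,
and sum out $x$ and $z$. All auxiliary variables are summed out as well. With
$E_{\ne}$ applied to every input pair, we obtain a network with $r=O(n)$
vertices and value $c\hat V$, where $|c|\ge2^{-O(n)}$.

Each vertex has norm at most $2$. Perturbing each by at most $\delta\le1$
therefore changes the value by at most $r3^r\delta$. It suffices to take
$\delta=2^{-m-O(n)}$ and to use the gadgets of the preceding subsection.
\end{proof}

\section{Classification of the gate libraries}\label{sec:class}

\subsection{The triplet criterion}

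\begin{theorem}[Triplet criterion]\label{thm:triplet}
The projector $\Pi$ is available over $\G$ if and only if $\G$ satisfies none
of \textup{(i)--(iii)}. In that case $s$ is also available.
\end{theorem}

A \emph{unit} is an invertible operator $g$ such that $g$ and $g^{-1}$ are both
available. The units on $k$ qubits form a closed subgroup of
$\mathrm{GL}_{2^k}(\C)$, whose real Lie algebra is
\[
 \g_k=\{H: e^{tH}\text{ is available for every }t\in\R\}.
\]
Let $\Op$ be the set of nonzero available one-qubit operators, taken up to
scalars. The proof splits according to the size of $\Op$.

\begin{proposition}[Finite case]\label{prop:finite}
Suppose $\G$ contains a nonmonomial gate and an entangling gate. If $\Op$ is
finite, then $\G$ satisfies \textup{(iii)}.
\end{proposition}

\begin{proposition}[Infinite case]\label{prop:infinite}
Suppose $\G$ contains a nonmonomial gate and an entangling gate. If $\Op$ is
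infinite, then there is an orthonormal basis of $\C^2$ in which $Z\in\g_1$ and
in which some unit, on some number of qubits, is not monomial.
\end{proposition}

These are proved in Appendices~\ref{app:finite} and~\ref{app:infinite}. We
first show how the conclusion of the second one produces $\Pi$.

\subsection{From a one-qubit generator to the swap}

By Lemma~\ref{lem:rules}, the algebras $\g_k$ are closed under adjoints,
conjugation by units, relabelling, and adding idle qubits. They are also closed
under \emph{compression}, which replaces $H$ by $\bra vH\ket v$ for an
available normalized state $v$ on one of the qubits.

\begin{lemma}\label{lem:swap}
If $\G$ contains an entangling gate and the conclusion of
Proposition~\ref{prop:infinite} holds, then $S\in\g_2$.
\end{lemma}

\begin{proof}
We work in the given basis, which does not change the matrix of $S$. Its two
projectors are limits of multiples of $e^{tZ}$, so its two basis states are
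available. Write $\sigma_+=\ket1\bra0$ and $\sigma_-=\ket0\bra1$.

\emph{Isolating an entry.}
The maps $[Z^{(l)},\,\cdot\,]$ preserve $\g_k$, commute, and have real
eigenvalues. Their joint spectral projections are real polynomials in them and
so preserve $\g_k$. Each joint eigenspace is spanned by the $\ket y\bra x$ with
a fixed integer vector $y-x$. Suppose $H\in\g_k$ has an entry $c=H_{yx}\ne0$,
where $x$ and $y$ differ exactly on a set $J\ne\emptyset$. Project $H$ onto the
eigenspace of $y-x$ and compress the qubits outside $J$ onto $x$. This gives
\begin{equation}\label{eq:entry}
 c\,\ket{y_J}\bra{x_J}\in\g_{|J|}.
\end{equation}

\emph{We can arrange $|J|\ge2$.}
For the nonmonomial unit $g$, some $gZ^{(l)}g^{-1}$ is not diagonal
(Lemma~\ref{lem:recognize}). So \eqref{eq:entry} holds for some $J$. Suppose
$|J|=1$. After changing the phase of $\ket1$ we have $\sigma_\pm\in\g_1$. Then
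$X\in\g_1$ and every matrix in $\mathrm{SL}_2(\R)$ is a unit.

Let $U$ be entangling. We claim that some $UZ^{(i)}U^\dagger$ or
$UX^{(i)}U^\dagger$ has a Pauli term on at least two qubits. Otherwise each is a
sum of traceless one-qubit terms. Its square is $I$, so the sum has only one
term. The two operators for a given $i$ anticommute, so they act on the same
qubit, and Lemma~\ref{lem:recognize} says that $U$ is not entangling.

Hence some $H\in\g_k$ has a Pauli term with support $J'$, where $|J'|\ge2$. The
functionals $A\mapsto\bra1gAg^{-1}\ket0$, for $g\in\mathrm{SL}_2(\R)$, include
$A_{10}$, $-A_{01}$, and $A_{00}-A_{11}+A_{10}-A_{01}$. They therefore span all
functionals that vanish at $I$. So a conjugate of $H$ by such matrices on the
qubits of $J'$ has a nonzero block from $\ket{0^{J'}}$ to $\ket{1^{J'}}$. This
gives \eqref{eq:entry} with $|J|\ge2$.

\emph{Generating the swap.}
Write the operator in \eqref{eq:entry} as $c\,\tau\otimes\ket{y'}\bra{x'}$,
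where $\tau=\sigma_\pm$ and $x'\ne y'$. Take its commutator with a copy of its
adjoint that shares all qubits but the first. The result is
\[
 |c|^2\,\tau\otimes\tau^\dagger\otimes
 \bigl(\ket{y'}\bra{y'}-\ket{x'}\bra{x'}\bigr).
\]
Compressing onto $y'$ shows that the algebras contain
$e_{ab}=\sigma_+^{(a)}\sigma_-^{(b)}$ for all $a\ne b$. Now
\[
 [e_{12},e_{23}]=Z^{(2)}e_{13},\qquad
 [Z^{(2)}e_{13},e_{31}]=\tfrac12Z^{(2)}\bigl(Z^{(3)}-Z^{(1)}\bigr).
\]
Compressing qubit $3$ onto $\ket0$ and subtracting $Z^{(2)}/2$ shows that
$Z\otimes Z\in\g_2$. Finally, $S=(I+Z\otimes Z)/2+e_{12}+e_{21}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triplet}]
Suppose $\G$ satisfies none of (i)--(iii). Propositions~\ref{prop:finite}
and~\ref{prop:infinite} and Lemma~\ref{lem:swap} give $S\in\g_2$. Letting
$t\to\pm\infty$ in $e^{tS}$ shows that $\Pi$ and $I-\Pi$ are available. So is
$s=2(I-\Pi)\ket{01}$.

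Conversely, under (i) every gadget has at most one nonzero entry per column.
Under (ii) it maps product states to product states or to zero. Under (iii)
all its nonzero entries have the same modulus, since this holds for Clifford
unitaries. Each of these properties passes to limits, and $\Pi$ has none of
them.
\end{proof}

\subsection{Proof of the dichotomy}\label{sec:proof}

We use three standard facts. First, $\mathrm{GapP}$ is closed under sums and
under uniform products of polynomially many factors, and for every $L\in\PP$
some $g\in\mathrm{GapP}$ has $g(x)\ge1$ on $L$ and $g(x)\le-1$ off
$L$~\cite{FFK94}. Second,
$\mathrm{PH}\subseteq\mathrm P^{\PP}=\mathrm P^{\#\mathrm P}$~\cite{Tod91}.
Third, $\mathrm{PostBPP}\subseteq\Delta_3^p$~\cite{HHT97}. The passage from
universality to hardness follows~\cite{Aar05,BJS11,Kup15}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\G$ satisfies none of (i)--(iii). Let $L\in\PP$, let $L(x)\in\{0,1\}$
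be its indicator, and choose $g$ as above with $|g(x)|\le2^d$, where
$d=\poly(|x|)$. As in~\cite{BRS95}, put
\[
 A_1=\prod_{i=0}^d\bigl(2^i+g(x)\bigr),\qquad
 A_0=\prod_{i=0}^d\bigl(2^i-g(x)\bigr).
\]
Each factor of $A_{1-L(x)}$ is at most the corresponding factor of $A_{L(x)}$
in modulus. For $2^i\le|g(x)|<2^{i+1}$ it is at most a third of it. Hence
$A_{L(x)}\ge1$ and $|A_{1-L(x)}|\le A_{L(x)}/3$.

Both products are in $\mathrm{GapP}$, so
$2A_\beta=\sum_{y\in\{0,1\}^q}(-1)^{f(x,\beta,y)}$ for a polynomial-time
function $f$ and $q=\poly(|x|)$. Put $\beta$ and $y$ in uniform superposition,
compute $f$ into the phase, and apply Hadamard gates to $y$. With basis-state
ancillas this is a Hadamard--Toffoli circuit. Pinning all outputs other than
$\beta$ leaves a multiple of $A_0\ket0+A_1\ket1$ whose larger coefficient is
some $\mu\ge2^{-\poly(|x|)}$.

Compile this circuit with error at most $\mu/10$, using
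Theorems~\ref{thm:triplet} and~\ref{thm:compile}. We obtain a circuit $C$ over
$\G$ and strings $b,a_0,a_1$, where $a_0$ and $a_1$ differ only on the rails of
$\beta$, such that
\begin{equation}\label{eq:gap}
 |\bra{a_{L(x)}}U_C\ket b|\ \ge\
 \max\bigl\{\,2\,|\bra{a_{1-L(x)}}U_C\ket b|,\ 2^{-\poly(|x|)}\bigr\}.
\end{equation}
Indeed, up to a common scalar, the correct outcome on the two rails has
amplitude at least $0.9\mu$, the incorrect one at most $0.44\mu$, and $00$ and
$11$ at most $0.1\mu$. Postselecting on all other wires therefore proves (b).

Let $N_0$ be the size of $C$. Take $t=\lceil(3N_0)^{1/\epsilon}\rceil$ disjoint
copies, so that $N=tN_0$, and put $K=2^{N^{1-\epsilon}}$. The amplitudes at
$a_0^t$ and $a_1^t$ differ by a factor of at least $2^t>K^2$. Comparing
approximations within a factor $K$ thus decides $L$. For additive error, take
one copy and add idle wires until $2^{-N^\epsilon}$ is below an eighth of the
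lower bound in \eqref{eq:gap}. Since
$\mathrm P^{\PP}=\mathrm P^{\#\mathrm P}$, this proves (a).

For (c), run the sampler on the $t$ copies and postselect on the output being
$a_0^t$ or $a_1^t$. The correct string has positive probability and is more
likely by a factor of at least $4^t/K^2>2$. Hence
$\PP\subseteq\mathrm{PostBPP}$ and $\mathrm{PH}\subseteq\Delta_3^p$.

Now suppose $\G$ is algebraic and satisfies one of (i)--(iii). Exact evaluation
is the tractable half of~\cite[Theorem~1.1]{LM26}. Under (i) the output is
deterministic. Under (iii) it has the distribution of a Clifford circuit, which
can be sampled exactly~\cite{AG04}. Under (ii) the output bits are independent,
and their probabilities lie in a fixed number field and have polynomial bit
length. Each such probability can be tested for zero and is otherwise at least
$2^{-\poly(N)}$, so polynomially many random bits give the required relative
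accuracy.
\end{proof}

Corollary~\ref{cor:stable} follows from the last sentence of
Theorem~\ref{thm:compile}.

\begin{proof}[Proof of Corollary~\ref{cor:ham}]
The first assertion is immediate. The monomial unitaries and the
product-preserving unitaries form closed subgroups of $\mathrm U(2^k)$. Their
Lie algebras consist, respectively, of diagonal operators and of sums of
one-qubit terms. Near the identity a closed subgroup is the exponential of its
Lie algebra, so for any other $H$ and small $t\ne0$ the pulse lies in neither
group. There are finitely many Clifford unitaries up to phase, and conjugation
preserves distance from the scalars. So a nonscalar unitary close to the
identity is not Clifford in any frame.
\end{proof}

\section*{AI methodology statement}
This paper was written by an AI model. Its proofs have not been refereed or
formally verified.

\appendix

\section{Elementary rules for available tensors}\label{app:basic}

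We write $\Tr_{\ne j}$ for the partial trace over all qubits but the $j$th, and
$\Lambda$ for the closed set of available one-qubit rays. A one-qubit state is
\emph{coherent} if both its coordinates are nonzero.

\begin{lemma}\label{lem:rules}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Available tensors are closed under acyclic composition, limits, and
adjoints. In particular, all gates are units.
\item If $\psi$ and $\phi$ are available states on the same qubits, then
$\Tr_{\ne j}\ket\psi\bra\phi$ is available. Its trace is $\ip\phi\psi$.
\item An available invertible traceless one-qubit operator is a unit.
\item The algebras $\g_k$ are closed under adjoints, conjugation by units,
relabelling, adding idle qubits, and compression.
\end{enumerate}
\end{lemma}
\begin{proof}
Composition is continuous. By compactness, $U^\dagger$ is a limit of positive
powers of a unitary $U$, so the adjoint of a gadget is available. This proves
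(a). For (b), prepare $\psi$ and keep its $j$th qubit as the output. Feed its
other qubits, with the input in position $j$, into $\bra\phi$. In (c), the
square of the operator is a nonzero scalar. In (d), only compression needs
comment, and $(\bra ve^{tH/m}\ket v)^m$ tends to $\exp(t\bra vH\ket v)$ as
$m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:recognize}
An invertible $g$ is monomial if every $gZ^{(i)}g^{-1}$ is diagonal. A unitary
$U$ is product-preserving if, for each $i$, there are two noncommuting
Hermitian operators on qubit $i$ whose conjugates by $U$ act on one common
qubit.
\end{lemma}
\begin{proof}
In the first case $g$ normalizes the diagonal algebra, so it permutes the basis
projectors. In the second case the two operators generate all matrices on qubit
$i$, so $U$ permutes the one-qubit matrix algebras. After undoing this
permutation, it acts on each algebra as conjugation by a one-qubit unitary.
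These actions determine $U$ up to phase.
\end{proof}

A nonzero binary form of degree $d$ vanishes on at most $d$ rays. By induction,
a nonzero polynomial that is homogeneous of degree $d$ in each of several
vectors of $\C^2$ cannot vanish on a product of sets of $d+1$ rays. We call
this the \emph{grid principle} (compare~\cite[Appendix~D]{LM26}). The next
gadget is from~\cite[Appendix~C]{LM26}.

\begin{lemma}[Two placements]\label{lem:two}
Suppose $\G$ contains a nonmonomial gate. There are constants $h\ne0$,
$\alpha$, and $\beta$ with the following property. If $\diag(p,p+q)$ and
$\diag(p',p'+q')$ are available, then so is a two-qubit state $\psi$ with
\[
 \psi_{10}=q(p'h+q'\alpha),\qquad \psi_{01}=q'(ph+q\beta).
\]
In particular, some available two-qubit state has $\psi_{01}\psi_{10}\ne0$.
\end{lemma}
\begin{proof}
For a nonmonomial gate $U$, some projector
$H=U^\dagger\ket1\bra1^{(j)}U$ has an entry $h=H_{yx}\ne0$ with
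$x_\ell\ne y_\ell$ for some $\ell$. Conjugating the two diagonal operators by
$U$ gives $pI+qH$ and $p'I+q'H$. Apply these in order, on tuples that share all
wires except the one in position $\ell$. Initialize the shared wires according
to $x$ and both unshared wires to $x_\ell$. Pin the shared outputs according to
$y$.

Consider the outcome in which only the first unshared wire has changed. The
terms with coefficients $pp'$ and $pq'$ contribute nothing, the term $qp'$
contributes $qp'h$, and the term $qq'$ contributes $qq'\alpha$ for a constant
$\alpha$. The outcome in which only the second has changed is analogous. Order
the two outputs so that these outcomes are $10$ and $01$.

The basis projectors allow $(p,q)=(0,1)$ and $(p,q)=(1,-1)$. At least one of
$\beta$ and $h-\beta$ is nonzero, and the same argument applies to $(p',q')$.
\end{proof}

\section{Self-correcting networks}\label{app:stationary}

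We prove Proposition~\ref{prop:stationary}. For tensors depending polynomially
on $\eta$, write $F\doteq F'$ if $F=cF'+O(\|\eta\|^2)$ for a scalar polynomial
$c$ with $c(0)\ne0$. This equivalence relation respects composition and tensor
products. It suffices to find templates with $M_i\doteq T_i$, since we can then
take $\kappa$ large.

If a one-qubit template $M$ has $M(0)$ equal to a nonzero multiple of $I$, then
$M\doteq I+e$ for a unique traceless matrix $e$ depending linearly on $\eta$.
We call $e$ the \emph{error} of $M$. Let $\E$ be the set of all these errors.
Composition shows that $\E$ is closed under addition.

Since $A\mapsto A^{(1)}s$ is a bijection onto the two-qubit states, there are
traceless matrices $a,b$, linear in $\eta$, with
\[
 s+\eta_1\doteq(I+a)^{(1)}s,\qquad
 s^\dagger+\eta_2\doteq s^\dagger(I+b)^{(1)}.
\]

\begin{lemma}\label{lem:errors}
The set $\E$ is an additive group, is closed under division by $2$, and
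contains $a$ and $b$.
\end{lemma}
\begin{proof}
By \eqref{eq:singlet}, a traceless matrix changes sign when it is moved from
one leg of a singlet to the other. So the zigzag formed by a cup and a cap has
error $b-a$. Exchanging the two legs of the cup or of the cap changes the sign
of $a$ or of $b$. Thus $\pm a\pm b\in\E$. Placing a template with error $e$ on
the middle wire of the zigzag gives error $b-a-e$. Adding $a-b$ shows that
$-e\in\E$.

By \eqref{eq:theta}, some template has as its value at $\eta=0$ a nonzero
multiple of
\[
 Q=(2I-S)^3S=-13I+14S .
\]
Precede its second input by a one-qubit template with error $e$, and close the
second qubit into a loop with a cup and a cap. We have $\Tr_2Q=-12I$ and
$\Tr_2(Qe^{(2)})=14e$. The resulting template therefore has error
$e_0-\frac76e$, where $e_0\in\E$ is the error obtained with a bare wire in
place of the one-qubit template. Hence $\frac76e\in\E$, and so
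$\frac12e=4e-3\cdot\frac76e\in\E$. Finally $2a=(a+b)+(a-b)\in\E$, and likewise
$2b\in\E$.
\end{proof}

Attach a template with error $-a$ to the first leg of the cup, and one with
error $-b$ to the first leg of the cap. This gives $M_1\doteq s$ and
$M_2\doteq s^\dagger$. From now on we use $M_1$ and $M_2$ for all cups and
caps, so that $\theta$ and $\Tr_2$ are realized exactly up to $\doteq$.

It remains to correct the projector. Write $E=\eta_3$ and $\Pi^\perp=I-\Pi$.
Since $\theta(\Pi)\Pi=\Pi\theta(\Pi)=\Pi/2$, there is a template
\[
 M\doteq2\,(\Pi+E)\,\theta(\Pi+E)\,(\Pi+E)\doteq\Pi+F,\qquad
 F=E\Pi+\Pi E+2\Pi\theta(E)\Pi .
\]
We examine the four blocks of $F$. Here $v$ denotes a traceless matrix.
\begin{itemize}
\item The block $\Pi^\perp F\Pi^\perp$ is zero.
\item By \eqref{eq:theta}, $\Pi F\Pi=2\Pi(\Tr_2E)^{(1)}\Pi$. This is a multiple
of $\Pi$ plus a term $(v^{(1)}+v^{(2)})\Pi$, since $v^{(1)}+v^{(2)}$ commutes
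with $\Pi$ and $\Pi v^{(1)}\Pi=\Pi v^{(2)}\Pi$.
\item The block $\Pi^\perp F\Pi$ equals $(v^{(1)}-v^{(2)})\Pi$ for a unique
$v$. Indeed, $v^{(1)}-v^{(2)}$ anticommutes with $S$ and is nonzero for
$v\ne0$, and both spaces have dimension three. The block from triplet to
singlet is itself nonzero, because
$s^\dagger(v^{(1)}-v^{(2)})=2s^\dagger v^{(1)}$.
\item Likewise $\Pi F\Pi^\perp$ has the form
$\Pi(v^{(1)}-v^{(2)})=2\Pi v^{(1)}-(v^{(1)}+v^{(2)})\Pi$.
\end{itemize}
Consequently there are traceless matrices $x,y,z$, linear in $\eta$, with
\[
 M\doteq\Pi+x^{(1)}\Pi+y^{(2)}\Pi+\Pi z^{(1)} .
\]
We have $\Tr_2\Pi=\frac32I$ and
$\Tr_2(v^{(2)}\Pi)=\Tr_2(\Pi v^{(2)})=\frac12v$. So the one-qubit templates
$\Tr_2M$, $\Tr_2(SM)$, and $\Tr_2(MS)$ have errors
\[
 x+\tfrac13y+z,\qquad \tfrac13x+y+z,\qquad x+\tfrac13y+\tfrac13z .
\]
Three times the difference of the first and third is $2z$, so $z\in\E$ by
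Lemma~\ref{lem:errors}. Then $3x+y$ and $x+3y$ lie in $\E$. Hence so do $8x$,
$x$, and $y$. Attach templates with errors $-x$ and $-y$ to the two outputs of
$M$, and one with error $-z$ to its first input. The result satisfies
$M_3\doteq\Pi$. \qed

\section{Finitely many one-qubit operators}\label{app:finite}

We prove Proposition~\ref{prop:finite}. Throughout this appendix, $\Op$ is
finite and $\G$ contains a nonmonomial gate and an entangling gate.

\subsection{Flat spectra}

\begin{lemma}\label{lem:angles}
For each $n$, the quantity $|\ip\phi\psi|^2/(\|\phi\|^2\|\psi\|^2)$ takes
finitely many values on nonzero available $n$-qubit states $\phi,\psi$.
\end{lemma}
\begin{proof}
Assume $\ip\phi\psi\ne0$. For a string $x$, let $P_j$ project the first $j$
qubits onto $x_1\cdots x_j$, with $P_0=I$. Choose the bits of $x$ one at a time
so that $\bra\phi P_j\ket\psi\ne0$ for all $j$. The available operator
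$\Tr_{\ne j}(P_{j-1}\ket\psi\bra\phi)$ has trace $\bra\phi P_{j-1}\ket\psi$,
and $\bra\phi P_j\ket\psi$ is one of its diagonal entries. Since $\Op$ is
finite, the ratio of these two numbers lies in a fixed finite set. Multiplying
over $j$ shows that $\ip\phi x\ip x\psi/\ip\phi\psi$ lies in a finite set of
nonzero numbers. With the same $x$, the argument applies to the pairs
$(\psi,\psi)$ and $(\phi,\phi)$. So $|\ip x\psi|^2/\|\psi\|^2$ and
$|\ip x\phi|^2/\|\phi\|^2$ lie in a finite set too. These three numbers
determine the quantity in the statement.
\end{proof}

\begin{lemma}\label{lem:flat}
An available positive semidefinite operator has at most one nonzero eigenvalue,
apart from multiplicity.
\end{lemma}
\begin{proof}
Suppose $\rho$, on $k$ qubits, has largest eigenvalue $\lambda_1$ and another
eigenvalue $\lambda_2>0$. We find an available state $\xi$, possibly with extra
qubits, that has a nonzero component in both eigenspaces. Take $\psi$ from
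Lemma~\ref{lem:two}. If $\psi$ is entangled, use $\xi=\psi^{\otimes k}$, with
$\rho$ acting on the first qubit of each pair. Otherwise its factors are
coherent, so $|\Lambda|\ge3$. For eigenvectors $f_1,f_2$ of the two
eigenvalues, the grid principle then gives an available product state $\xi$
with $\ip{f_1}\xi\ip{f_2}\xi\ne0$.

The states $\lambda_1^{-m}\rho^m\xi$ converge to a nonzero available state and
are never proportional to it. This contradicts Lemma~\ref{lem:angles}.
\end{proof}

\subsection{Tests and their axes}

A \emph{test} is a Hermitian involution $R$ for which both projectors
$(I\pm R)/2$ are available. The operator $Z$ is a test. Tests are preserved by
relabelling, adding idle qubits, and conjugation by gates and their adjoints.
The \emph{support} of a test is the set of qubits on which it acts
nontrivially.

\begin{lemma}\label{lem:tests}
Two tests on the same qubits either commute or have a scalar anticommutator.
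\end{lemma}
\begin{proof}
Let $P_\pm$ and $P'_\pm$ be their projectors. By Jordan's lemma on pairs of
projectors, the space is an orthogonal sum of common invariant blocks of two
kinds: lines, and planes on which $P_+$ and $P'_+$ have rank one and
$c=\Tr(P_+P'_+)\in(0,1)$. If the tests do not commute, there is such a plane.
On it, each of the four available operators $P_aP'_bP_a$ has the eigenvalue $c$
or $1-c$. A line would give one of them the eigenvalue $1$. A plane with a
different $c$ would give $P_+P'_+P_+$ a second nonzero eigenvalue.
Lemma~\ref{lem:flat} excludes both, so the anticommutator is $2(2c-1)I$.
\end{proof}

\begin{lemma}\label{lem:axis}
At each qubit of its support, a test has the form
$R=\sigma\otimes D+I\otimes R_0$, where $D\ne0$ and $\sigma$ is a traceless
Hermitian involution on that qubit.
\end{lemma}
\begin{proof}
This is clear if the support has one element. Otherwise expand
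$R=\sum_{a=0}^3\sigma_a\otimes R_a$ in the Pauli matrices of the chosen qubit,
with $\sigma_0=I$. Take a second copy of $R$ that shares only this qubit with
the first. The coefficient of $\sigma_0$ in their anticommutator is
$2\sum_aR_a\otimes R_a$. If this were scalar, then $\sum_a\Tr(BR_a)^2=0$ for
every traceless Hermitian $B$. All $R_a$ would then be scalar, contrary to the
assumption on the support. So the two copies commute, by
Lemma~\ref{lem:tests}. This means that $R_a\otimes R_b=R_b\otimes R_a$ for
$a,b\in\{1,2,3\}$. Hence $R_1,R_2,R_3$ are real multiples of one Hermitian
operator.
\end{proof}

We call $\sigma$, taken up to sign, an \emph{axis} of $R$. Two axes are
\emph{orthogonal} if they anticommute.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
One axis is $Z$. For a nonmonomial gate $U$, some test $U^\dagger Z^{(j)}U$ is
not diagonal, so it has an axis other than $Z$. Thus there are at least two
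axes.

\emph{Tests factor.}
Let $R=\sigma\otimes D+I\otimes R_0$ be a test, expanded at any qubit of its
support. Choose a test $R'=\sigma'\otimes D'+I\otimes R'_0$ with
$\sigma'\ne\pm\sigma$, and place the two tests so that they share only the
displayed qubit. Their commutator $[\sigma,\sigma']\otimes D\otimes D'$ is
nonzero. Write $\sigma\sigma'+\sigma'\sigma=2\gamma I$. Half their
anticommutator is
\[
 I\otimes(\gamma D\otimes D'+R_0\otimes R'_0)
 +\sigma\otimes D\otimes R'_0+\sigma'\otimes R_0\otimes D',
\]
and it must be scalar. Since $I,\sigma,\sigma'$ are linearly independent,
$R_0=R'_0=0$ and $\gamma D\otimes D'$ is scalar. This has two consequences.
Every test is, up to sign, a tensor product of axes and identities. Moreover,
each axis of a test with support of size at least two is orthogonal to all
other axes.

\emph{Distinct axes are orthogonal.}
Suppose $\sigma$ and $\sigma'$ are distinct and not orthogonal. They can then
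occur only in tests with support of size one, so they are tests themselves, up
to idle qubits. For a gate $U$ and a qubit $j$, consider the tests
$R=U^\dagger\sigma^{(j)}U$ and $R'=U^\dagger\sigma'^{(j)}U$. They satisfy
$R\ne\pm R'$ and $\Tr(RR')\ne0$. Being tensor products, they have the same
support, and their axes are not orthogonal at any qubit. If the support had
size at least two, their axes would agree at every qubit, which is impossible.
So they act on one common qubit. By Lemma~\ref{lem:recognize}, no gate is
entangling, a contradiction.

\emph{The frame.}
The axes are now mutually orthogonal, and they include $Z$ and some other axis
$\sigma$. Choose the diagonal frame in which $\sigma=X$. In this frame all axes
are Pauli matrices, so all tests are signed Pauli strings. Some test has the
form $X\otimes D$. For every gate $U$ and every qubit $j$, both
$U^\dagger Z^{(j)}U$ and $(U^\dagger X^{(j)}U)\otimes D$ are tests. Hence $U$
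normalizes the Pauli group.
\end{proof}

\section{Infinitely many one-qubit operators}\label{app:infinite}

We prove Proposition~\ref{prop:infinite}. Throughout this appendix, $\Op$ is
infinite and $\G$ contains a nonmonomial gate and an entangling gate.

\subsection{When no coherent state is available}

Suppose $\Lambda$ consists of the two basis rays. Then no available tensor has
two nonzero entries whose indices differ in exactly one bit. Otherwise, pinning
the other ports and possibly taking an adjoint would give a coherent state. So
each element of $\Op$ has a single nonzero entry, or is invertible and either
diagonal or antidiagonal. Multiplying the antidiagonal elements by a fixed one,
we see that
\[
 \mathcal M=\{z\in\C^\times:\diag(1,z)\text{ is available}\}
\]
is infinite. It contains $1$, is closed in $\C^\times$, and is closed under
products and complex conjugation.

Call $\lambda\ne0$ a \emph{ratio} if $\ket{01}+\lambda\ket{10}$ is available.
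An available state with $\psi_{01}\psi_{10}\ne0$ has $\psi_{00}=\psi_{11}=0$,
so $\psi_{10}/\psi_{01}$ is a ratio. Ratios exist by Lemma~\ref{lem:two}. Let
$\lambda,\lambda'$ be ratios and let $z\in\mathcal M$. Prepare
$\ket{01}+\lambda'\ket{10}$ and apply $\diag(1,z)$ to its second qubit. Feed
that qubit and an open input into $\bra{01}+\bar\lambda\bra{10}$. The result is
$\diag(z\bar\lambda,\lambda')$, so $\lambda'/(z\bar\lambda)\in\mathcal M$.
Taking $\lambda'=\lambda$ and $z=1$ shows that $\lambda/\bar\lambda$ and its
conjugate lie in $\mathcal M$. It follows that $1/z$ and $\lambda'/\lambda$ lie
in $\mathcal M$. Thus $\mathcal M$ is a closed subgroup of $\C^\times$, and all
ratios lie in one coset of it.

In Lemma~\ref{lem:two}, fix $(p,q)$ with $q(ph+q\beta)\ne0$ and take
$(p',q')=(1,w-1)$ for $w\in\mathcal M$. The numbers
\[
 f(w)=\alpha+\frac h{w-1}
\]
are then a fixed multiple of $\psi_{10}/\psi_{01}$. So they lie in one coset of
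$\mathcal M$, apart from at most two values of $w$.

Suppose $\mathcal M$ were discrete. Being infinite, it would contain sequences
tending to $0$ and to $\infty$. Along them, the injective function $f$ tends to
$\alpha-h$ and to $\alpha$. One of these limits is nonzero, so the coset would
have an accumulation point in $\C^\times$, a contradiction.

Hence $\mathcal M$ contains a nontrivial one-parameter subgroup
$w=e^{t\gamma}$. As $t\to0$, the modulus $|f(w)|$ tends continuously to
infinity. The numbers $|f(w)/f(w')|^2\in\mathcal M$ therefore fill an interval,
and $\mathcal M$ contains all positive reals. This gives $Z\in\g_1$ in the
computational basis, and the nonmonomial gate is the required unit.

\subsection{A pencil of traceless operators}

From now on $|\Lambda|\ge3$. Then $\Lambda$ is infinite. Indeed, an element of
$\Op$ of rank one is determined by two rays of $\Lambda$, and an invertible one
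is determined by its action on $\Lambda$. By the grid principle, a polynomial
that is homogeneous in each of several vectors, and is not identically zero, is
nonzero at some choice of vectors from $\Lambda$.

Fix a gate $U$, an input $i$, an output $j$, and an orthonormal basis
$u,u^\perp$ of available states. For product states $w,w'$ on the other inputs,
put
\begin{equation}\label{eq:T}
 T(w,w')=\Tr_{\ne j}\Bigl[U\bigl(\ket u\bra{u^\perp}^{(i)}\otimes
 \ket w\bra{w'}\bigr)U^\dagger\Bigr].
\end{equation}
This operator is traceless, and it is available whenever $w$ and $w'$ are. Let
$\mathcal T$ be the span of all these operators, and let
$Q=U\ket u\bra u^{(i)}U^\dagger$. Since
$\Tr(AT(w,w'))=\bra{u^\perp,w'}U^\dagger A^{(j)}U\ket{u,w}$, we have
\begin{equation}\label{eq:ann}
 \Tr(AT)=0\text{ for all }T\in\mathcal T
 \quad\Longleftrightarrow\quad
 A^{(j)}\text{ preserves the range of }Q .
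\end{equation}

\begin{lemma}\label{lem:rankone}
Suppose $\dim\mathcal T\le1$. Then, with qubit $j$ written first,
\[
 2Q-I=\sigma\otimes D+I\otimes R_0,\qquad R_0^2=I-D,
\]
where $D$ is a projector and $\sigma=\ket v\bra v-\ket{v^\perp}\bra{v^\perp}$
for an orthonormal basis of available states.
\end{lemma}
\begin{proof}
If $\mathcal T=0$, then $Q$ acts trivially on qubit $j$, and we take $D=0$.
Otherwise $\mathcal T=\C T$, where $T$ is available because we may take $w$ and
$w'$ to be basis strings. By \eqref{eq:ann}, the matrices $A$ with $\Tr(AT)=0$
form an algebra. If $T$ were invertible, then in an eigenbasis of $T$ this
algebra would contain both off-diagonal matrix units but not their product. So
$T$ is nilpotent, say $T\propto\ket v\bra{v^\perp}$, and both $v$ and $v^\perp$
are available. The algebra contains $\ket v\bra v$ and $\ket v\bra{v^\perp}$.
Therefore
$Q=\ket v\bra v\otimes Q_++\ket{v^\perp}\bra{v^\perp}\otimes Q_-$ for
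projectors $Q_-\le Q_+$. Take $D=Q_+-Q_-$ and $R_0=Q_++Q_--I$.
\end{proof}

\begin{lemma}\label{lem:pencil}
There is an injective linear map $w\mapsto T_w$ from $\C^2$ to the traceless
$2\times2$ matrices such that the tensor $w\otimes x\mapsto T_wx$ is available.
\end{lemma}
\begin{proof}
We first show that $\dim\mathcal T\ge2$ for some choice of $U,i,j,u$. Suppose
not. For a nonmonomial gate and $u=\ket0$, some $Q$ fails to commute with some
$Z^{(j)}$. Lemma~\ref{lem:rankone} then supplies an available orthonormal basis
different from the computational one.

Fix any gate $U$ and any input $i$. Let $R$ and $R'$ be the operators $2Q-I$
for these two bases. They generate a copy of the $2\times2$ matrix algebra, in
which they are traceless, and their anticommutator is scalar. Let $J$ be the
nonempty set of outputs on which $R$ or $R'$ acts nontrivially. For $j\in J$,
Lemma~\ref{lem:rankone} gives
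\[
 R=\sigma\otimes D+I\otimes R_0,\qquad
 R'=\sigma'\otimes D'+I\otimes R'_0 .
\]

Suppose $D=0$, $D'=0$, or $\sigma'=\pm\sigma$. Then one of $\sigma,\sigma'$,
say $\tau$, commutes with both $R$ and $R'$. Each eigenspace of $\tau^{(j)}$
carries a representation of the matrix algebra, so $R$ and $R'$ have trace zero
on it. Hence $\Tr(\tau^{(j)}R)=\Tr(\tau^{(j)}R')=0$, that is,
$\Tr D=\Tr D'=0$. Both projectors vanish, contrary to $j\in J$.

So $D$ and $D'$ are nonzero, and $I,\sigma,\sigma',[\sigma,\sigma']$ are
linearly independent. The coefficient of $\sigma$ in $RR'+R'R$ is
$DR'_0+R'_0D$, and it must vanish. As $D$ is a projector, this forces
$DR'_0=0$. Therefore $D(I-D')=D(R'_0)^2=0$. By symmetry, $D=D'$.

Now consider any other qubit $l\in J$. The operator $D$ commutes with the axis
of $R$ at $l$, and $D'=D$ commutes with the axis of $R'$ at $l$. These two axes
are distinct by the preceding argument, so $D$ acts trivially on $l$. It also
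acts trivially outside $J$. Thus $D=I$, $R=\sigma^{(j)}$, and
$R'=\sigma'^{(j)}$. Since $U$ and $i$ were arbitrary,
Lemma~\ref{lem:recognize} shows that no gate is entangling, a contradiction.

Now choose data with $\dim\mathcal T\ge2$. The matrix \eqref{eq:T} is linear in
each factor of $w$ and in the conjugate of each factor of $w'$. For at least
one of these variables, setting it to $\ket0$ and to $\ket1$ gives linearly
independent matrices for some values of the others. Otherwise the ray of $T$
would be locally constant on the connected set where $T\ne0$. Independence is
the nonvanishing of a polynomial, so the other variables can be chosen in
$\Lambda$. Taking adjoints if necessary, we may assume that the chosen variable
is a factor of $w$. Leaving this input open gives the required tensor.
\end{proof}

Traceless matrices contain no plane of nilpotents, so $\det T_w$ is a nonzero
quadratic form. By Lemma~\ref{lem:rules}(c), $T_w$ is a unit for all but at
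most two rays $w\in\Lambda$. Distinct rays give distinct elements of
$\mathrm{PGL}_2(\C)$. Hence the image $\Gamma$ of the one-qubit units in
$\mathrm{PGL}_2(\C)$ is an infinite closed subgroup, and it is closed under
adjoints.

\subsection{The group of one-qubit units}

\begin{lemma}\label{lem:nonmono}
In every orthonormal basis of $\C^2$, some one-qubit unit is not monomial.
\end{lemma}
\begin{proof}
Suppose all one-qubit units are monomial in some orthonormal basis, and write
matrices in this basis. Up to scalars there is only one traceless diagonal
matrix. So infinitely many $T_w$ are antidiagonal, and hence all are. Fix an
antidiagonal unit $X_0$. Conjugation by $X_0$ exchanges the two diagonal
entries, so every available invertible diagonal matrix is a unit.

\emph{Diagonal parts are available.}
We have $X_0T_w=\diag(Bw)$ for an invertible matrix $B$, and the tensor
$\Delta:w\otimes x\mapsto\diag(Bw)x$ is available. Put $G=BB^\dagger$, and let
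$\circ$ denote the entrywise product. If $A$ is available, then so is
$\Delta(I\otimes A)\Delta^\dagger=G\circ A$. In particular $G_0=G\circ I$ is a
unit. The operation $A\mapsto G_0^{-1}(G\circ G\circ A)G_0^{-1}$ fixes the
diagonal of $A$. It multiplies the other entries by numbers of modulus
$|G_{01}|^2/(G_{00}G_{11})<1$. Iterating and taking the limit shows that the
diagonal part $A\circ I$ is available.

\emph{The matrix $Z$ of this basis is available.}
It suffices to find an available traceless operator with nonzero diagonal. If
the basis is not the computational one, the computational operator
$\ket0\bra1$ will do. If it is, take a nonmonomial gate, $u=\ket0$, and indices
$i,j$ for which $Q$ does not commute with $Z^{(j)}$. By \eqref{eq:ann}, we have
$\Tr(ZT(w,w'))\ne0$ for some basis strings $w,w'$.

\emph{A nonmonomial unit.}
Let $U$ be entangling. Choose $j$ so that
$A(w,w')=\Tr_{\ne j}(U\ket w\bra{w'}U^\dagger)$ is invertible for some product
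state $w=w'$ on all the inputs. As a polynomial in $w$ and $\overline{w'}$, its
determinant is nonzero. So is each of its four entries, because the operators
$\ket w\bra{w'}$ span all operators. Hence there is an available invertible
matrix $A$ with four nonzero entries. Then $Z(A\circ I)^{-1}A$ is available,
invertible, and traceless, so it is a unit. It has four nonzero entries, a
contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:infinite}]
We first show that $\Gamma$ is not discrete. The set $\Lambda'\subseteq\Lambda$
of accumulation points of $\Lambda$ is nonempty and invariant under $\Gamma$.
Since $\Gamma$ is closed under adjoints, the set of rays orthogonal to members
of $\Lambda'$ is invariant too. If $\Lambda'$ were finite, the union of these
two sets would be a finite invariant set. An infinite subgroup of
$\mathrm{PGL}_2(\C)$ cannot preserve a finite set of three or more rays. So the
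union would be one orthogonal pair, contrary to Lemma~\ref{lem:nonmono}. Thus
$\Lambda'$ is infinite, and $T_{w_0}$ is invertible for some
$w_0\in\Lambda'$. Rays $w\in\Lambda$ approaching $w_0$ give distinct elements
$T_w$ of $\Gamma$ converging to $T_{w_0}$.

It follows that the algebra $\mathfrak h$ of traceless elements of $\g_1$ is
nonzero. Suppose it contains no nonzero Hermitian matrix. Being closed under
adjoints, it then lies in $\mathfrak{su}(2)$ and has dimension one or three. In
dimension one, all units permute the two orthogonal eigenlines of its
generator, contrary to Lemma~\ref{lem:nonmono}. In dimension three, $\Lambda$
contains every ray. Choose $w_1$ independent of $w_0$. Then
$I+\zeta T_{w_1}T_{w_0}^{-1}$ is a unit for all small complex $\zeta$. So
$\g_1$ contains all complex multiples of a nonscalar matrix, which contradicts
$\mathfrak h\subseteq\mathfrak{su}(2)$.

Hence $\mathfrak h$ contains a nonzero Hermitian matrix. In an orthonormal
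eigenbasis it is a real multiple of $Z$, and Lemma~\ref{lem:nonmono} supplies a
unit that is not monomial in this basis.
\end{proof}

\end{document}
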